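\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[marginratio=1:1]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\OO}{\mathcal{O}}

\title{Twisted localization and the failure of the noncommutative Smith inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Smith inequality, known for several Floer theories, is false for the Hochschild homology of smooth and proper dg algebras. In characteristic two there is an invertible bimodule with nonzero Hochschild homology whose square has none. In every positive characteristic, the dimensions attached to the powers of a bimodule can be prescribed almost at will. What holds in general is a localization theorem with a twisted target, as in Large's work on equivariant Floer theory. The twisting vanishes for subcategories of categories defined over the sphere spectrum, so our examples do not embed in the partially wrapped Fukaya category of any cotangent bundle.
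\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background.}
For a group of prime order $p$ acting on a finite complex, the mod $p$ homology of the fixed set is no larger than that of the whole space. Seidel and Smith \cite{SS} carried this inequality over to Lagrangian Floer theory for $p=2$, under a triviality hypothesis on the normal bundle. Large \cite{La} removed the hypothesis at the price of twisting the Floer cohomology of the fixed set. He showed that the twisting does no harm for certain double covers of three-manifolds; see also \cite{HLL}, and \cite{BLM} for odd primes. For the iterates of an exact symplectomorphism $\phi$ no twisting is needed at all. By Seidel \cite{Se} and Shelukhin--Zhao \cite{SZ},
\begin{equation}\label{floer}
\dim HF(\phi^p;\bb{F}_p)\ \ge\ \dim HF(\phi;\bb{F}_p).
\end{equation}

One would like to know whether these inequalities have a single algebraic cause. Lipshitz and Treumann \cite{LT} identified the natural candidate. Let $A$ be a smooth and proper dg algebra over a field $k$ of characteristic $p$, and let $M$ be a perfect bimodule, with derived tensor powers $M^{\otimes n}$ over $A$. We regard $M$ as a self-map of a noncommutative space and $\HH_*(A,M)$ as the homology of its fixed set. The \emph{noncommutative Smith inequality} is
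\begin{equation}\label{smith}
\dim_k \HH_*(A,M^{\otimes p})\ \ge\ \dim_k \HH_*(A,M).
\end{equation}
For bordered Heegaard Floer algebras it becomes a rank inequality for cyclic covers. Lipshitz and Treumann proved \eqref{smith} for $p=2$ under an additional hypothesis, $\pi$-formality, which was then checked by hand in particular cases \cite{LT,Co}. A commutative relative is the inequality of Pink and Roessler \cite{PR} for line bundles on varieties of dimension at most $p$ which lift modulo $p^2$.

This paper shows that \eqref{smith} is false, describes the correction term, and explains why that term is absent in geometric examples.

\subsection{Failure of the inequality.}
If $X$ is a smooth projective variety, then $\Perf(X)\simeq\Perf(A)$ for a smooth and proper $A$. Tensoring with a line bundle $L$ corresponds to an invertible bimodule, whose Hochschild homology we denote by $\HH_*(X,L)$. Our first result concerns the prime relevant to double covers.

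\begin{theorem}\label{vanishing}
Over an algebraically closed field of characteristic two, there is a smooth projective threefold $X$ and a power $L$ of its canonical bundle such that
\[\HH_*(X,L)\neq 0,\qquad \HH_*(X,L^{\otimes 2})=0.\]
\end{theorem}

Thus an autoequivalence can have homologically essential fixed points while its square has none. This happens even for a power of the Serre functor.

One might still hope for a weaker inequality, involving a constant factor or a higher iterate. The next theorem rules this out at every prime.

\begin{theorem}\label{arbitrary}
Let $k$ be algebraically closed of characteristic $p$, and not algebraic over $\bb{F}_p$. Let $f:\bb{Z}_{>0}\to\bb{Z}_{\ge0}$ be any function with finite support. Then there is a smooth projective surface $X$ over $k$ and a numerically trivial line bundle $L$ such that
\[\dim_k\HH_*(X,L^{\otimes n})=c_2(X)+2f(|n|)\qquad\text{for all } n\ne0.\]
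\end{theorem}

For a numerically trivial line bundle, Serre duality makes this dimension an even function of $n$, and the Euler characteristic fixes its parity. So up to an additive constant there is no further restriction on any finite range of nonzero $n$.

\begin{corollary}\label{noconstant}
For every prime $p$ and every $C>0$, there is a smooth and proper dg algebra $A$ over $\bb{F}_p$ and an invertible bimodule $M$ with
\[\dim\HH_*(A,M)>C\,\dim\HH_*(A,M^{\otimes p}).\]
For $p=2$ the right hand side can be made zero.
\end{corollary}

\subsection{The twisting.}
Now let $k$ be perfect. B\"okstedt's theorem says that $\THH_*(k)=k[\sigma]$ with $|\sigma|=2$. For $A$ proper and $M$ perfect, the topological Hochschild homology $\THH_*(A,M)$ is a finitely generated graded $k[\sigma]$-module. Write $r(A,M)$ for its rank and $s(A,M)$ for the number of its cyclic torsion summands. Then
\begin{equation}\label{rs}
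\dim_k\HH_*(A,M)=r(A,M)+2s(A,M).
\end{equation}
The module $\THH_*(A,M)[\sigma^{-1}]$ plays the part of Large's twisted Floer cohomology: it is a deformation of $\HH_*(A,M)$, and it is what localization computes.

\begin{theorem}\label{localization}
Let $A$ be a proper dg algebra over a perfect field $k$ of characteristic $p$, and let $M$ be a perfect bimodule. There is a natural equivalence
\[\THH(A,M)\otimes_{\THH(k)}k^{tC_p}\ \simeq\ \HH(A,M^{\otimes p})^{tC_p},\]
where $\THH(k)\to k^{tC_p}$ is a ring map which inverts $\sigma$. In particular
\[\dim_k\HH_*(A,M^{\otimes p})\ \ge\ r(A,M)=\dim_k\HH_*(A,M)-2s(A,M).\]
\end{theorem}

For $M=A$ smooth and proper this is a form of the noncommutative Cartier isomorphism, which goes back to Kaledin and was put in these terms by Mathew \cite{Ma}. With coefficients, the map comes from the Frobenius of \cite{LM,NS,KMN}. The reduction to a free bimodule in our proof follows \cite{LT}.

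\begin{definition}\label{fromsphere}
A dg algebra $A$ over $k$ \emph{comes from the sphere} if $A\simeq\End_R(P)$, where $R=\tilde R\otimes_{\bb{S}}k$ for a ring spectrum $\tilde R$, and $P$ is a perfect $R$-module.
\end{definition}

We do not ask $P$ to lift to $\tilde R$. Nor do we ask $M$ to lift in the next statement.

\begin{theorem}\label{untwisted}
If $A$ is proper and comes from the sphere, then $s(A,M)=0$ and \eqref{smith} holds, for every perfect bimodule $M$.
\end{theorem}

\begin{corollary}\label{fukaya}
Let $Q$ be a closed real analytic manifold and $\Lambda\subset S^*Q$ a closed subanalytic isotropic subset. Then \eqref{smith} holds whenever $A$ is proper and is the endomorphism algebra of an object of $\Perf\,\mathcal{W}(T^*Q,\Lambda;k)$. Consequently, if $X$ is the threefold of Theorem \ref{vanishing}, or a surface of Theorem \ref{arbitrary} with $f(1)>f(p)$, there is no fully faithful $k$-linear functor from $\Perf(X)$ to any such category.
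\end{corollary}

\begin{remark}
Our results are algebraic, and we do not obtain a new inequality for the Heegaard Floer homology of covers. We prove the complete vanishing of Theorem \ref{vanishing} only for $p=2$. We also leave open whether \eqref{smith} can fail for an algebra which lifts to $\bb{Z}$.
\end{remark}

\subsection{Outline of the paper.}
Section 2 collects the algebra we use. Section 3 proves Theorem \ref{localization}, and Section 4 proves Theorem \ref{untwisted} and Corollary \ref{fukaya}. Sections 5 and 6 construct the counterexamples, and depend only on Section 2.3.

\section{Algebraic preliminaries}

Throughout, $k$ is a perfect field of characteristic $p$, and all tensor products are derived. A dg algebra is \emph{proper} if its total homology is finite-dimensional. Bimodules over a $k$-algebra $A$ are modules over $A\otimes_kA^{op}$. A bimodule is \emph{perfect} if it lies in the thick subcategory generated by $A\otimes_kA$, and $A$ is \emph{smooth} if it is perfect as a bimodule. Dimensions of graded spaces are total dimensions.

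\subsection{Tate cohomology.}
For a spectrum $W$ with an action of the cyclic group $C_p$, let $W^{tC_p}$ be the Tate construction. It is exact in $W$ and vanishes on objects induced from the trivial group. Each homotopy group of $k^{tC_p}$ is one-dimensional.

A complex $W$ of $k[C_p]$-modules with finite-dimensional homology is an iterated extension of $\dim\pi_*W$ shifted copies of the trivial module. Hence
\begin{equation}\label{tatebound}
\dim_k\pi_0(W^{tC_p})\le\dim_k\pi_*W .
\end{equation}

\subsection{Hochschild homology with coefficients.}
The complex $\HH(A,M)$ is the realization of the bar construction $B_m=M\otimes_kA^{\otimes_km}$. The complex $\HH(A,M^{\otimes p})$ is the realization of a simplicial object with terms $B_m^{\otimes_kp}$, whose $p$ blocks are placed around a circle. Rotating the blocks gives the $C_p$-action.

Taking tensor products over the sphere spectrum $\bb{S}$ instead gives $\THH(A,M)$ and $\THH(A,M^{\otimes p})$. These are $\THH(k)$-modules, and
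\begin{equation}\label{modsigma}
\HH(A,M)\simeq\THH(A,M)\otimes_{\THH(k)}k\simeq\THH(A,M)/\sigma .
\end{equation}

The Tate diagonals $B_m\to(B_m^{\otimes_{\bb{S}}p})^{tC_p}$ assemble to the Frobenius
\[\varphi:\THH(A,M)\to\THH(A,M^{\otimes p})^{tC_p};\]
see \cite[Chapter III]{NS} and \cite{KMN}. It is natural and lax symmetric monoidal in the pair $(A,M)$, and therefore linear over the Frobenius of $\THH(k)$. The one computation we need is that
\begin{equation}\label{bokstedt}
\varphi:\THH(k)[\sigma^{-1}]\xrightarrow{\ \sim\ }\THH(k)^{tC_p}.
\end{equation}
This is due to Hesselholt and Madsen \cite{HM}; see also \cite[Section IV.4]{NS} and \cite[Section 2]{Ma}.

\subsection{Varieties.}
Let $X$ be smooth and projective with diagonal $\Delta$. Under the Morita equivalence between bimodules and kernels \cite{To},
\[\HH(X,L)=R\Gamma(X,\Delta^*\Delta_*\OO_X\otimes L).\]
The cohomology sheaves of $\Delta^*\Delta_*\OO_X$ are the $\Omega^i_X$. So there is a Hochschild--Kostant--Rosenberg spectral sequence
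\[H^j(X,\Omega^i_X\otimes L)\Rightarrow\HH_{i-j}(X,L),\]
natural in automorphisms. It need not degenerate \cite{ABM}. On a surface, however, the only differentials which can be nonzero are
\begin{equation}\label{hkr}
H^0(L)\to H^2(\Omega^1\otimes L),\qquad H^0(\Omega^1\otimes L)\to H^2(\Omega^2\otimes L)\cong H^0(L^{-1})^\vee .
\end{equation}

\section{The localization theorem}

Compose $\varphi$ with the equivariant map from $\THH$ to $\HH$. For $A=M=k$ this gives a map of commutative ring spectra $\THH(k)\to k^{tC_p}$, which sends $\sigma$ to a unit by \eqref{bokstedt}. In general, extending scalars gives a natural map
\[\Theta_{A,M}:\THH(A,M)\otimes_{\THH(k)}k^{tC_p}\longrightarrow\HH(A,M^{\otimes p})^{tC_p}.\]

\begin{lemma}\label{exact}
The source and target of $\Theta_{A,M}$ are exact functors of $M$.
\end{lemma}

\begin{proof}
This is clear for the source. A cofibre sequence $M'\to M\to M''$ is a two-step filtration of $M$, and it induces a finite equivariant filtration of $\HH(A,M^{\otimes p})$. The $j$-th graded piece is a sum over the words of length $p$ in $M'$ and $M''$ containing $j$ copies of $M''$. For $0<j<p$ the group $C_p$ permutes these words freely, so the Tate construction kills the piece. The two remaining pieces give the required cofibre sequence.
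\end{proof}

\begin{lemma}\label{free}
Let $A$ be proper and $F=A\otimes_kA$. Then $\THH(A,F)$ is a finite sum of shifts of $\THH(k)$, and $\Theta_{A,F}$ is an equivalence.
\end{lemma}

\begin{proof}
Let $V$ be the underlying $k$-module of $A$. As a module over $A\otimes_{\bb{S}}A^{op}$ we have $F=(A\otimes_{\bb{S}}A^{op})\otimes_{k\otimes_{\bb{S}}k}k$. Therefore
\[\THH(A,F)\simeq A\otimes_{k\otimes_{\bb{S}}k}k\simeq V\otimes_k\THH(k),\]
which proves the first claim.

Next consider the map of pairs $(k,V)\to(A,F)$ given by $a\mapsto a\otimes1$. It induces equivalences
\[\HH(k,V)=V\to\HH(A,F),\qquad \HH(k,V^{\otimes p})=V^{\otimes_kp}\to\HH(A,F^{\otimes p}).\]
The cofibre of $\THH(k,V)\to\THH(A,F)$ is bounded below, and it vanishes modulo $\sigma$ by \eqref{modsigma}. So it is zero.

By naturality it now suffices to treat $\Theta_{k,V}$. Since $V$ is a finite sum of shifts of $k$, Lemma \ref{exact} reduces us to $\Theta_{k,k}$. This is the identity of $k^{tC_p}$.
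\end{proof}

\begin{proof}[Proof of Theorem \ref{localization}]
Consider the bimodules $M$ for which $\THH(A,M)$ is a perfect $\THH(k)$-module and $\Theta_{A,M}$ is an equivalence. By Lemma \ref{exact} they form a thick subcategory, and by Lemma \ref{free} it contains $F$. So it contains every perfect $M$.

In particular $\THH_*(A,M)$ is finitely generated over $k[\sigma]$. In the long exact sequence coming from \eqref{modsigma}, a free summand contributes one dimension to $\HH_*(A,M)$ and a cyclic torsion summand contributes two. This proves \eqref{rs}.

Finally, $\THH(A,M)[\sigma^{-1}]$ is a sum of $r(A,M)$ shifts of $\THH(k)[\sigma^{-1}]$. So $\HH(A,M^{\otimes p})^{tC_p}$ is a sum of $r(A,M)$ shifts of $k^{tC_p}$. Since $A$ is proper, $M^{\otimes p}$ is again perfect, and its Hochschild homology is finite-dimensional. Now apply \eqref{tatebound}.
\end{proof}

\section{Untwisting, and Fukaya categories}

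\subsection{Algebras which come from the sphere.}
For the diagonal bimodule of a category which itself lifts to $\bb{S}$, the first step below appears in \cite[Section 3]{Ma}. Allowing coefficients lets us pass to subcategories.

\begin{proof}[Proof of Theorem \ref{untwisted}]
Let $R=\tilde R\otimes_{\bb{S}}k$, and let $N$ be any $R$-bimodule. Put $\tilde R^e=\tilde R\otimes_{\bb{S}}\tilde R^{op}$. The action of
\[R\otimes_{\bb{S}}R^{op}=\tilde R^e\otimes_{\bb{S}}(k\otimes_{\bb{S}}k)\]
on $N$ factors through $R\otimes_kR^{op}=\tilde R^e\otimes_{\bb{S}}k$. Hence
\begin{equation}\label{split}
\THH(R,N)\simeq N\otimes_{\tilde R^e\otimes_{\bb{S}}k}\bigl(\tilde R\otimes_{\bb{S}}\THH(k)\bigr)\simeq\HH(R,N)\otimes_k\THH(k).
\end{equation}

Now let $A=\End_R(P)$ for a perfect right module $P$, with dual $P^\vee$. Then $P\otimes_RP^\vee\simeq A$ as $A$-bimodules. Take $N=P^\vee\otimes_AM\otimes_AP$. Cyclic invariance of the two Hochschild theories gives $k$-linear equivalences
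\[\THH(R,N)\simeq\THH(A,M),\qquad\HH(R,N)\simeq\HH(A,M).\]
For large $j$, the dimension of $\THH_j(A,M)\oplus\THH_{j+1}(A,M)$ is $r(A,M)$. By \eqref{split} it is also $\dim\HH_*(A,M)$. So $s(A,M)=0$ by \eqref{rs}, and Theorem \ref{localization} gives \eqref{smith}.
\end{proof}

\subsection{Cotangent bundles.}

\begin{proof}[Proof of Corollary \ref{fukaya}]
We use two results of Ganatra, Pardon and Shende \cite[Theorem 1.1 and Section 4]{GPS}. First, $\Perf\,\mathcal{W}(T^*Q,\Lambda;k)^{op}$ is the category of compact objects among sheaves on $Q$ with singular support at infinity in $\Lambda$. Second, let $\mathcal{S}$ be a Whitney triangulation whose conormals contain $\Lambda$. Then this category is the idempotent completion of a quotient of the perfect modules over the finite poset $\mathcal{S}$. The objects one kills corepresent the microstalks at the smooth conormal points outside $\Lambda$.

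Up to shift, a microstalk is the fibre of a restriction map between two open sets. On $\mathcal{S}$-constructible sheaves it is thus a finite limit of stalks, over a diagram which does not depend on the coefficients. The same diagram defines a perfect module over $\mathcal{S}$ with values in spectra.

Quotients commute with base change. So the Fukaya category is $\Perf(\tilde R\otimes_{\bb{S}}k)$ for some ring spectrum $\tilde R$, and Theorem \ref{untwisted} applies. The last assertion follows by taking the image of a generator of $\Perf(X)$.
\end{proof}

The same conclusion holds for any other Fukaya category which is known to lift to the sphere spectrum.

\section{Fixed points which disappear on squaring}

In this section $k$ is algebraically closed of characteristic two. We first find a cyclic action on a surface whose characters on Hochschild homology are not closed under squaring. We then turn these characters into line bundles.

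\subsection{An Enriques surface.}
We need three facts about supersingular Enriques surfaces $S$.

\begin{enumerate}
\item The canonical bundle of $S$ is trivial, $b_1(S)=0$, $b_2(S)=10$, and $\Pic(S)$ is a unimodular lattice of rank ten \cite{BM}, \cite[II.7.3]{Il}.
\item We have $\dim H^1(S,\Omega^1)=12$, and the other eight groups $H^j(S,\Omega^i)$ are one-dimensional \cite[II.7.3]{Il}. The total dimension of Hodge cohomology is therefore $20$.
\item There is a supersingular Enriques surface with an automorphism $g$ of order $11$. It is the supersingular surface of type $\tilde E_8$ in the classification of Katsura, Kond\=o and Martin \cite{KKM}; see also \cite{DM}.
\end{enumerate}

Fix such a pair $(S,g)$. The group $\Gamma=\langle g\rangle$ has odd order, so its representations over $k$ split into characters. Let $W$ be the set of nontrivial characters occurring in $\bigoplus H^j(S,\Omega^i)$.

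\begin{lemma}\label{few}
The set $W$ has at most eight elements.
\end{lemma}

\begin{proof}
The group $\Gamma$ fixes an ample class, whose orthogonal complement in $\Pic(S)$ has rank nine. A nontrivial rational representation of $\Gamma$ has dimension at least ten. So $\Gamma$ acts trivially on $\Pic(S)$.

The intersection form is nondegenerate modulo two, so Chern classes span a ten-dimensional subspace of $H^1(S,\Omega^1)$ on which $\Gamma$ acts trivially. It also acts trivially on $H^0(\OO_S)$ and $H^2(\Omega^2_S)$. This accounts for twelve of the twenty dimensions.
\end{proof}

\begin{lemma}\label{some}
The action of $\Gamma$ on $H^0(S,\Omega^2)$ is nontrivial.
\end{lemma}

\begin{proof}
Suppose $g$ preserves a nowhere vanishing two-form. The action is tame, so it is formally linear at each fixed point. There it has determinant one and is not the identity. Hence the fixed points are isolated and nondegenerate.

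The $\ell$-adic cohomology of $S$ has dimension twelve and is spanned by algebraic classes, which $g$ fixes. By the Lefschetz formula there are twelve fixed points. So $S/\Gamma$ has twelve singularities of type $A_{10}$.

Its minimal resolution $S'$ has trivial canonical bundle, $b_1(S')=0$ and $b_2(S')\ge120$. But Noether's formula gives $c_2(S')=12\chi(\OO_{S'})\le24$, a contradiction.
\end{proof}

\begin{proposition}\label{character}
There is a nontrivial character $\chi$ of $\Gamma$ which occurs in $\HH_*(S)$, such that $\chi^2$ does not.
\end{proposition}

\begin{proof}
The differentials \eqref{hkr} either start at $H^0(\OO_S)$ or end at $H^2(\Omega^2_S)$, so they involve only the trivial character. Hence $W$ is also the set of nontrivial characters in $\HH_*(S)$.

By Lemmas \ref{few} and \ref{some}, $W$ is a nonempty proper subset of the ten nontrivial characters. Squaring permutes these ten cyclically, because $2$ is a primitive root modulo $11$. So $W$ is not closed under squaring.
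\end{proof}

\subsection{Proof of Theorem \ref{vanishing}.}
Let $E$ be an elliptic curve, on which $g$ acts as translation by a point of order $11$. The diagonal action on $E\times S$ is free. Let
\[\pi:E\times S\to X=(E\times S)/\Gamma\]
be the quotient, a smooth projective threefold.

We have $\pi_*\OO=\bigoplus_\psi L_\psi$, where $\psi$ runs over the characters of $\Gamma$ and the $L_\psi$ are line bundles with $L_\psi\otimes L_{\psi'}\cong L_{\psi\psi'}$. The formation of $\Delta^*\Delta_*\OO$ commutes with \'etale pullback. So by the projection formula, $\HH_*(X,L_\psi)$ is the $\psi$-isotypic part of $\HH_*(E\times S)$. Translations act trivially on each $H^j(E,\Omega^i)$, and the K\"unneth formula gives
\[\HH_*(X,L_\psi)\cong\HH_*(E)\otimes\HH_*(S)_\psi .\]

Take $L=L_\chi$, with $\chi$ as in Proposition \ref{character}. Then $\HH_*(X,L)\ne0$ and $\HH_*(X,L^{\otimes2})=0$. By Lemma \ref{some}, the canonical bundle of $X$ is $L_\psi$ for a nontrivial $\psi$. As $11$ is prime, $L$ is a power of it. \qed

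\begin{remark}
By Theorem \ref{localization}, the topological Hochschild homology of this bimodule is nonzero and entirely $\sigma$-torsion. It is an algebraic counterpart of the situation in \cite[Section 3]{La} where a Stiefel--Whitney number makes twisted Floer cohomology vanish.
\end{remark}

\section{Prescribing the iterates}

We prove Theorem \ref{arbitrary} by the method of Godeaux and Serre \cite{Ser}: take a complete intersection in the free locus of a quotient. The method is applied to Hochschild homology in \cite{ABM}. Here the group is infinitesimal and varies over an abelian variety. The extra one-forms this produces are of the kind discovered by Mumford \cite{Mu}. If $f=0$ an abelian surface and a non-torsion $L\in\Pic^0$ suffice, so we assume $f\ne0$.

\subsection{The construction.}
List integers $m_1,\dots,m_a$ so that each $m>0$ appears $f(m)$ times. Let $B=E^a$, where $E$ is an ordinary elliptic curve defined over $\overline{\bb{F}}_p$. Our hypothesis on $k$ provides $H\in\Pic^0(B)$ of infinite order. Since $E$ is ordinary, there are also $\epsilon_1,\dots,\epsilon_a\in\Pic^0(B)$ generating a subgroup $(\bb{Z}/p)^a$. Set
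\[L=H^p,\qquad N_i=H^{m_i}\otimes\epsilon_i .\]
Then:
\begin{enumerate}
\item[(i)] $N_i^p=L^{m_i}$;
\item[(ii)] if $0\le j_i<p$ and the $j_i$ are not all zero, then $\bigotimes N_i^{j_i}$ is not a power of $L$.
\end{enumerate}
We use the same letters for the pullbacks of these bundles to schemes over $B$.

Let $G_i$ be the kernel of the $p$-th power map from the total space of $N_i$ to that of $N_i^p$. This is a group scheme over $B$, locally isomorphic to $\alpha_p$. It acts by translation on the $\bb{P}^1$-bundle $P_i$ which compactifies $N_i$.

Let $P$ be the fibre product over $B$ of three copies of each $P_i$. It is smooth and projective of dimension $d=4a$. The group $G=\prod G_i$ acts on $P$, with $G_i$ acting diagonally on its three factors. Let $P^\circ$ be the open set where, for each $i$, at least one of these three coordinates is finite. The action on $P^\circ$ is free, and the complement of $P^\circ$ has codimension three.

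Let $q:P\to P/G$ be the quotient. Over $P^\circ/G$ it is a $G$-torsor, so $P^\circ/G$ is smooth. For $\theta$ sufficiently ample on $B$, the line bundle $\OO(1,\dots,1)\otimes\theta$ is ample on $P$. The relative Frobenius of $P$ factors through $q$. Hence some power $\mathcal{H}$ of this bundle is the pullback of a very ample bundle on $P/G$.

Let $X\subset P/G$ be the intersection of $d-2$ general hyperplanes in the resulting embedding. It misses the image of $P\setminus P^\circ$, and it is a smooth projective surface by Bertini's theorem. Its preimage $Y\subset P$ is a complete intersection of $d-2$ divisors in $|\mathcal{H}|$, possibly singular, and $q:Y\to X$ is a $G$-torsor.

Locally on $X$, choose a finite fibre coordinate $x_i$ for each $i$. Then
\begin{equation}\label{local}
q_*\OO_Y=\OO_X[x_1,\dots,x_a]/(x_i^p-z_i),\qquad z_i\in\OO_X .
\end{equation}
Two choices differ by $x_i\mapsto u_ix_i+v_i$, where $u_i$ is a transition function for $N_i^{-1}$ and $v_i\in\OO_X$. This has two consequences.
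\begin{enumerate}
\item[(iii)] The sheaf $q_*\OO_Y/\OO_X$ has a filtration with quotients $\bigotimes N_i^{-j_i}$, where $0\le j_i<p$ and the $j_i$ are not all zero.
\item[(iv)] Since $z_i\mapsto u_i^pz_i+v_i^p$, the forms $dz_i$ glue to a global section of $\Omega^1_X\otimes N_i^p$.
\end{enumerate}

\subsection{Cohomology of the torsor.}
The cotangent complex of $Y$ is
\[\bb{L}_Y=\bigl[(\mathcal{H}^{-1})^{\oplus(d-2)}|_Y\to\Omega^1_P|_Y\bigr],\]
placed in degrees $-1$ and $0$.

\begin{lemma}\label{lefschetz}
We have $H^0(Y,\OO_Y)=k$. If $N\in\Pic^0(B)$ is nontrivial, then
\[H^0(Y,N)=H^1(Y,N)=0,\qquad H^{-1}(Y,\bb{L}_Y\otimes N)=H^0(Y,\bb{L}_Y\otimes N)=0 .\]
\end{lemma}

\begin{proof}
The bundle $\Omega^1_P$ is an iterated extension of copies of $\OO_P$ and of the relative canonical bundles $\omega$ of the $3a$ factors. Let $\mathcal{F}$ be one of these line bundles, tensored with any element of $\Pic^0(B)$.

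For $j\ge1$, the bundle $\mathcal{F}\otimes\mathcal{H}^{-j}$ has negative degree on every $\bb{P}^1$ factor. Its derived pushforward to $B$ lies in degree $3a$ and is a sum of anti-ample line bundles. On an abelian variety these have only top cohomology. Hence
\[H^i(P,\mathcal{F}\otimes\mathcal{H}^{-j})=0\qquad\text{for } i<d.\]

The Koszul resolution of $\OO_Y$ has length $d-2$. It follows that for $i\le1$,
\[H^i(Y,\mathcal{F})=H^i(P,\mathcal{F}),\qquad H^i(Y,\mathcal{F}\otimes\mathcal{H}^{-1})=0 .\]
In particular $H^0(Y,\OO_Y)=k$. For nontrivial $N$ we have $H^*(P,N)=H^*(B,N)=0$, and $H^0(P,\omega\otimes N)=0$. This gives the vanishing for $N$, and also $H^0(Y,\Omega^1_P|_Y\otimes N)=0$. The vanishing for $\bb{L}_Y\otimes N$ now follows from its description as a two-term complex.
\end{proof}

In particular $X$ is connected.

\begin{proposition}\label{hodge}
For $n\ne0$,
\[H^1(X,L^n)=0,\qquad\dim H^0(X,\Omega^1_X\otimes L^n)=\#\{i:m_i=n\}.\]
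\end{proposition}

\begin{proof}
Put $N=L^n$. By (ii) and (iii), the sheaf $(q_*\OO_Y/\OO_X)\otimes N$ is filtered by nontrivial elements of $\Pic^0(B)$. By Lemma \ref{lefschetz} these have no sections on $Y$, hence none on $X$. So $H^1(X,N)$ injects into $H^1(Y,N)=0$.

For the second statement, use the exact triangle $q^*\Omega^1_X\to\bb{L}_Y\to\bb{L}_{Y/X}$. By \eqref{local}, the complex $\bb{L}_{Y/X}$ lies in degrees $-1$ and $0$. Its cohomology sheaf in degree $-1$ is $\bigoplus N_i^{-p}$, with local generators the equations $x_i^p-z_i$. The connecting map sends these generators to $\pm dz_i$. By Lemma \ref{lefschetz}, it induces an isomorphism
\[\bigoplus_iH^0(Y,N_i^{-p}\otimes N)\xrightarrow{\ \sim\ }H^0(Y,q^*\Omega^1_X\otimes N).\]

By (i) and the same lemma, the $i$-th summand is $k$ if $m_i=n$ and is zero otherwise. So the right hand side has a basis consisting of the $dz_i$ with $m_i=n$. By (iv) these all lie in the subspace $H^0(X,\Omega^1_X\otimes N)$.
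\end{proof}

\subsection{Proofs of Theorem \ref{arbitrary} and Corollary \ref{noconstant}.}

\begin{proof}[Proof of Theorem \ref{arbitrary}]
Let $n\ne0$. By Lemma \ref{lefschetz}, $H^0(X,L^{\pm n})=0$. So both differentials \eqref{hkr} vanish, and
\[\dim\HH_*(X,L^n)=\sum_{i,j}h^j(\Omega^i_X\otimes L^n).\]

By Serre duality, the terms with $i+j$ odd add up to
\[h^1(L^n)+h^0(\Omega^1\otimes L^n)+h^0(\Omega^1\otimes L^{-n})+h^1(L^{-n}),\]
which is $f(|n|)$ by Proposition \ref{hodge}. Since $L$ is numerically trivial, Riemann--Roch shows that the alternating sum of all the terms is $c_2(X)$. The total is therefore $c_2(X)+2f(|n|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noconstant}]
Take $f(1)=1$ and $f(m)=0$ for $m>1$, and write $c=c_2(X)$, which is nonnegative by Theorem \ref{arbitrary}. By the K\"unneth formula, the line bundle $L^{\boxtimes e}$ on $X^e$ and its $p$-th power have Hochschild homology of dimensions $(c+2)^e$ and $c^e$. For large $e$ the first exceeds $C$ times the second. For $p=2$ we may use Theorem \ref{vanishing} instead.

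It remains to descend to $\bb{F}_p$. Spread out the variety and the line bundle over a finitely generated $\bb{F}_p$-subalgebra of $k$. After localizing, the variety is smooth and projective over this ring, and the two Hochschild complexes have free homology. Specializing at a closed point gives the same dimensions over a finite field $\bb{F}_q$.

The extension $\bb{F}_q/\bb{F}_p$ is separable. So the resulting dg algebra is smooth and proper over $\bb{F}_p$, and the Hochschild homology groups are the same over either field. Both dimensions are thus multiplied by $[\bb{F}_q:\bb{F}_p]$.
\end{proof}

\end{document}
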